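\documentclass[11pt]{article}
\title{The Dasbach--Lin inequality follows from one linear relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\sigma}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\clbr}{\hat{\br}}

\begin{document}
\maketitle

\begin{abstract}
Dasbach and Lin proved that a closed $n$-braid has negative Bennequin
number if it is a knot which Vassiliev invariants of order at most $n$ do
not distinguish from the unknot. We give a short proof which assumes
nothing about the Homfly polynomial beyond its existence. It rests on a
linear relation among $n+1$ one-variable specializations, and this relation
comes from the decomposition of a permutation into cycles.
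\end{abstract}

\section{Introduction}

A braid presentation of a knot comes with two integers, the number $n$ of
strands and the exponent sum $e$. Neither is an invariant of the knot, but
the knot restricts the pairs $(n,e)$ that can occur. It is natural to ask
how much of this restriction is visible to Vassiliev invariants of low
order.

The classical case is that of the unknot. Using contact geometry, Bennequin
\cite{Bennequin} showed that the \emph{Bennequin number}
$$\beta_t(\br)=e-n$$
is negative for every braid $\br\in B_n$ whose closure $\clbr$ is unknotted.
Morton \cite{Morton} and Franks and Williams \cite{FW} found a second
explanation: all exponents of $v$ in the Homfly polynomial $P(\clbr)(v,z)$
lie between $e-n+1$ and $e+n-1$.

Dasbach and Lin \cite{DL} showed that the unknot can be replaced by any
$n$-trivial knot. They introduce a framed two-variable version
$\Gamma(\mu,z)$ of the Homfly polynomial and compare it with the binomial
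series of $(1-\mu z)^{-(e-n+1)/2}$. Their essential input is that $\Gamma$
is a polynomial of degree less than $n$ in $\mu$. This is the
Morton--Franks--Williams bound in different variables. The usual proofs of
that bound are inductions which simplify diagrams or braid words
\cite{Morton,FW}, or they use a normal form in the Hecke algebra
\cite{Jones}.

We will prove the theorem of Dasbach and Lin (Theorem~\ref{main}) without
the polynomial $\Gamma$, without assuming a degree bound, and without any
such induction or normal form. On closed $n$-braids the one-variable
polynomials $P(q^N,q-q^{-1})$, $0\le N\le n$, satisfy an explicit linear
relation (Proposition~\ref{relation}). Its failure would produce a non-zero
class function on the symmetric group which vanishes on every cycle type.
For an $n$-trivial knot the relation says that a product of $n$ binomials
vanishes to order $n+1$ at $q=1$. So one of the binomials is zero, and this
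is the theorem.

The ingredients have predecessors. The idea of setting $n$-triviality
against a constraint on the Homfly polynomial of $n$-braids is that of
\cite{DL}. Proposition~\ref{finite type} is due to Birman and Lin
\cite{BL} and to Bar-Natan \cite{BarNatan}; we include its proof.
The closest earlier result to Proposition~\ref{relation} is Murakami's
formula \cite{Murakami} (see also \cite{Emmes}), which recovers the Homfly
polynomial of a diagram with $n$ Seifert circles from $n$ of its
specializations. The second half of our proof of that proposition is a
standard Nakayama-type argument. It recovers the known fact that a trace on
the Hecke algebra is determined by its values on one suitable element for
each cycle type \cite{Ram,GP}. The contribution of this note is to combine
these ideas into a direct proof.

\section{A linear relation among specializations of the Homfly polynomial}

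The one theorem of knot theory that we quote is the existence of the Homfly
polynomial \cite{HOMFLY,LM,PT}. It is an invariant
$P(L)\in\Z[v^{\pm1},z^{\pm1}]$ of oriented links such that
\begin{equation}\label{skein}
v^{-1}P(L_+)-vP(L_-)=zP(L_0)
\end{equation}
for every skein triple, and whose value on the unlink with $c$ components
is $\delta^{c-1}$, where $\delta=(v^{-1}-v)/z$. Since (\ref{skein}) reduces
every link to unlinks, $P(L)$ is a polynomial in $\delta$ with coefficients
in $\Z[v^{\pm1},z]$.

From now on $z=q-q^{-1}$. For an integer $N\ge0$, let $P_N$ be obtained
from $P$ by setting $v=q^N$. Then $\delta$ becomes a Laurent polynomial in
$q$, so $P_N(L)\in\Z[q^{\pm1}]$ for every link $L$.

\begin{proposition}\label{finite type}
The coefficient of $(q-1)^k$ in the Taylor expansion of $P_N$ at $q=1$ is a
Vassiliev invariant of order at most $k$.
\end{proposition}

\begin{proof}
Extend $P_N$ to singular links by $P_N(L_\times)=P_N(L_+)-P_N(L_-)$.
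By linearity (\ref{skein}) holds for singular links too, and it gives
$$P_N(L_\times)=(q^{2N}-1)\,P_N(L_-)+q^Nz\,P_N(L_0).$$
Both coefficients are divisible by $q-1$, and $L_-$ and $L_0$ have one
double point fewer than $L_\times$. Hence $(q-1)^{k+1}$ divides the value
of $P_N$ on any link with $k+1$ double points.
\end{proof}

Fix $n\ge1$. Let $\s_1,\dots,\s_{n-1}$ be the positive standard generators
of $B_n$, and let $e(\br)$ be the exponent sum of $\br\in B_n$. Consider
the set of $n$ integers
$$J=\{1-n,\;3-n,\;\dots,\;n-1\},$$
and define $R(v)$ and its coefficients $c_N\in\Z[q^{\pm1}]$ by
$$R(v)=\prod_{j\in J}(v-q^j)=\sum_{N=0}^n c_Nv^N.$$

\begin{proposition}\label{relation}
For every $\br\in B_n$,
\begin{equation}\label{sum}
\sum_{N=0}^n c_N\,q^{-Ne(\br)}\,P_N(\clbr)=0.
\end{equation}
\end{proposition}

\begin{proof}
Denote the left-hand side by $F(\br)\in\Z[q^{\pm1}]$.

First let $\br=\s_{i_1}\cdots\s_{i_e}$ with $i_1<\dots<i_e$, the empty word
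included. Its closure is the unlink with $n-e$ components, so
$$v^{-e}P(\clbr)=z^{e-n+1}\,v^{1-n}(1-v^2)^{n-e-1}=\sum_{j\in J}a_jv^j$$
with $a_j\in\Q(q)$. Therefore $F(\br)=\sum_{j\in J}a_jR(q^j)=0$. The
permutations of these braids realize every cycle type: to get cycles of
lengths $n_1,\dots,n_c$, delete from $\s_1\cdots\s_{n-1}$ the letters with
indices $n_1,\ n_1+n_2,\ \dots,\ n_1+\dots+n_{c-1}$.

Now suppose that $F$ is not identically zero on $B_n$. Let $(q-1)^m$ be the
highest power of $q-1$ which divides all of its values, and put
$$f(\br)=\left.\frac{F(\br)}{(q-1)^m}\right|_{q=1}.$$
Then $f$ is not identically zero. Like $F$, it is invariant under
conjugation. By (\ref{skein}), each summand of $F$, and hence $F$ itself,
satisfies
$$F(\br\s_i\br')-F(\br\s_i^{-1}\br')=z\,F(\br\br')
\qquad(\br,\br'\in B_n).$$
Since $z$ vanishes at $q=1$, we get $f(\br\s_i\br')=f(\br\s_i^{-1}\br')$.
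The relations $\s_i=\s_i^{-1}$ turn $B_n$ into the symmetric group, so
$f(\br)$ depends only on the cycle type of the permutation of $\br$. But we
have seen that $f$ vanishes on a braid of each cycle type. Thus $f=0$, a
contradiction.
\end{proof}

\begin{remark}\rm
For $n=2$ the relation reads
$$P_0-(q+q^{-1})\,q^{-e}P_1+q^{-2e}P_2=0.$$
It can be checked on the trefoil $\s_1^3$, for which $e=3$,
$P_0=q^2-1+q^{-2}$, $P_1=1$ and $P_2=q^2+q^6-q^8$.
\end{remark}

\section{The exponent sum of an $n$-trivial closed $n$-braid}

A knot is \emph{$n$-trivial} if every Vassiliev invariant of order at most
$n$ takes the same value on it as on the unknot. Equivalently, these
invariants vanish on it once they are normalized to vanish on the unknot.

\begin{theorem}[Dasbach--Lin \cite{DL}]\label{main}
Suppose that $\br\in B_n$ has exponent sum $e$ and closes to an $n$-trivial
knot. Then $e\in\{1-n,3-n,\dots,n-1\}$. In particular $|e|<n$, and the
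Bennequin number $\beta_t(\br)=e-n$ is negative.
\end{theorem}

\begin{proof}
By Proposition~\ref{finite type}, $P_N(\clbr)\equiv1$ modulo $(q-1)^{n+1}$
for every $N$. Substituting this into (\ref{sum}) gives
$$0\;\equiv\;\sum_{N=0}^n c_Nq^{-Ne}\;=\;R(q^{-e})
\;=\;\prod_{j\in J}(q^{-e}-q^j)\pmod{(q-1)^{n+1}}.$$
If $-e\notin J$, each of the $n$ factors has a simple zero at $q=1$, and
their product is not divisible by $(q-1)^{n+1}$. Hence $-e\in J$, and
$J=-J$.
\end{proof}

\begin{remark}\rm
Every value in $J$ is attained by one of the braids
$\s_1^{\pm1}\cdots\s_{n-1}^{\pm1}$, which close to the unknot. The
hypothesis cannot in general be weakened to $(n-1)$-triviality: all knots
are $1$-trivial, and $\s_1^3\in B_2$ has Bennequin number $1$.
\end{remark}

\begin{remark}\rm
The Morton--Franks--Williams bound for closed braids was not used, but it
is a by-product of the argument. For any integer $s\ge0$, the proof of
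Proposition~\ref{relation} works equally well with $q^{-(N+s)e}P_{N+s}$ in
place of $q^{-Ne}P_N$; the value on the unlinks becomes
$\sum_j a_jq^{js}R(q^j)=0$. Now take any $\br\in B_n$ and write
$v^{-e}P(\clbr)=\sum_k a_kv^k$. The shifted relations say that
$\sum_k a_kR(q^k)\,q^{ks}=0$ for all $s\ge0$. The Vandermonde determinant
then gives $a_kR(q^k)=0$ for each $k$, so $a_k=0$ unless $k\in J$.
\end{remark}

\end{document}
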